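\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Vbar}{{\overline{V}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\Jbar}{{\overline{J}}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}

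\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Relative Brauer groups of torsors in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Brauer classes split by a torsor under an abelian variety. For torsors of period two under hyperelliptic Jacobians we describe them by Clifford algebras. This extends a theorem of Creutz from genus one to every genus, provided the polarization generates the invariant N\'eron--Severi group. For general abelian varieties, over any field, we determine exactly which classes occur. A class is split by a torsor of period dividing $n$ if and only if it is killed by $n^2$ when $n$ is odd, and by $2n^2$ when $n$ is even.
\end{abstract}

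\maketitle

\section{Introduction}

Let $V$ be a torsor under an abelian variety over a field $K$. Its relative Brauer group $\Br(V/K)$ is the kernel of $\Br(K)\to\Br(K(V))$. This group has two layers. The subgroup $\Br^0(V/K)$ comes from rational points of the dual abelian variety through Tate's pairing \cite{Lic,CK}. The quotient $P(V)/I(V)$ compares the N\'eron--Severi classes containing a rational divisor class with those containing a rational divisor. For a genus one curve its order is the index divided by the period.

Both layers are known for genus one curves of period two. Haile and Han \cite{HH} treated curves of index two. Creutz \cite[Theorem 1.1]{Cre} showed in general that $\Br(V/K)$ is generated by the specializations of an explicit algebra and the class of one conic. In particular it is killed by $2$. Fisher \cite{Fis} has since studied such algebras for genus one models of degree at most four. In higher dimension, \cite[Theorem 1.3]{Cre} computes the first layer for certain torsors under the Jacobian of a hyperelliptic curve $X$ with $\Br(X/K)=0$. It leaves the second layer undetermined.

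We address two questions raised by these results. What replaces the conic in higher genus? And which Brauer classes can a torsor of period two, or of any given period, split when its dimension is unrestricted? The second question has a complete answer over every field.

\subsection{Hyperelliptic Jacobians}

Suppose that $K$ has characteristic different from $2$. Let $X:y^2=cf(x)$ be a hyperelliptic curve of genus $g\ge1$, where $f$ is monic and square free of degree $2g+1$ or $2g+2$. Let $J$ be its Jacobian, $\Theta\in\NS(\Jbar)$ the principal polarization, and $\delta:J(K)\to\HH^1(K,J[2])$ the Kummer map. In Section~\ref{sec:clifford} we attach to each $\xi\in\HH^1(K,J[2])$ a central simple algebra $C_\xi$ of degree $2^g$. It is a factor of a Clifford algebra and depends only on $f$ and $\xi$.

\begin{Theorem}\label{thm:hyp}
Let $V$ be any torsor of period dividing $2$ under $J$, and let $\xi\in\HH^1(K,J[2])$ lift its class.
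\begin{enumerate}
\item The class $[C_\xi]$ lies in $\Br(V/K)$, and its image in $P(V)/I(V)$ is $\pm2\Theta$.
\item The map $P\mapsto[C_{\xi+\delta(P)}]-[C_\xi]$ induces an exact sequence
\[
J(K)/2J(K)\To\Br(V/K)\To P(V)/I(V)\To0.
\]
\end{enumerate}
Suppose further that $\NS(\Jbar)^{G_K}=\Z\Theta$, as is the case if $g=1$ or $\End_K(J)=\Z$.
\begin{enumerate}\setcounter{enumi}{2}
\item $\Br(V/K)$ is generated by $[C_\xi]$ and the classes $[C_{\xi+\delta(P)}]$, where $P$ runs through generators of $J(K)/2J(K)$.
\item $P(V)=I(V)$ if and only if $C_{\xi+\delta(P)}$ is split for some $P\in J(K)$.
\end{enumerate}
\end{Theorem}

When $\deg f=2g+1$, every $\xi$ comes from a unit $\ell$ of square norm in $L=K[\theta]/f(\theta)$. Then $C_\xi$ is the even Clifford algebra of the quadratic form
\begin{equation}\label{eq:Q}
Q_\ell(u)=\text{the coefficient of $\theta^{2g}$ in $\ell u^2$}\qquad(u\in L).
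\end{equation}
For $g=1$ the equation $Q_\ell=0$ is Creutz's conic, and we recover \cite[Theorem 1.1]{Cre}. When $\deg f$ is even, the theorem also removes two restrictions in \cite[Theorem 1.3]{Cre}: the torsor need not come from an element of $L$, and $\Br(X/K)$ need not vanish.

The proof uses a map from $J$ to a variety of pure spinors. For odd degree, Laga and Thorne \cite{LT} constructed this map and identified it with the map given by $|2\Theta|$. We give a version that works for either parity. The resulting function $\xi\mapsto[C_\xi]$ is a period-index obstruction in the sense of O'Neil \cite{ON} and Clark \cite{Cla}.

\subsection{Arbitrary abelian varieties}

Now let $K$ be any field. For $n\ge1$ put
\[
e(n)=\begin{cases}n^2&\text{if $n$ is odd,}\\ 2n^2&\text{if $n$ is even.}\end{cases}
\]

\begin{Theorem}\label{thm:main}
Let $K$ be a field and $n\ge1$.
\begin{enumerate}
\item If $V$ is a torsor of period dividing $n$ under an abelian variety over $K$, then $\Br(V/K)$ is killed by $e(n)$.
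\item Conversely, every finite subgroup $B\subset\Br(K)$ killed by $e(n)$ is contained in $\Br(V/K)$ for some such $V$.
\item If $K$ is complete with respect to a discrete valuation, then $V$ can be chosen with $\Br(V/K)=B$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:two}
A class $\alpha\in\Br(K)$ is split by a torsor of period dividing $2$ under an abelian variety if and only if $8\alpha=0$.
\end{Corollary}

So the exponent $2$ found in dimension one becomes exactly $8$, and it grows no further with the dimension. We also find the optimal exponent of the second layer.

\begin{Theorem}\label{thm:PI}
Let $d(n)=n\gcd(n+2,4)$. For every torsor $V$ of period dividing $n$ under an abelian variety, $P(V)/I(V)$ is killed by $d(n)$. Over $\Q((t))$ there is a torsor of period $n$ for which the exponent of $P(V)/I(V)$ equals $d(n)$.
\end{Theorem}

Ho and Lieblich \cite{HL} proved that every Brauer class is split by some torsor under an abelian variety, and Antieau and Auel \cite{AA} gave another proof. Reichstein and Scavia \cite{RS} showed that the dimension of the torsor cannot be bounded in general. Over number fields, Antieau, Auel and Scavia \cite{AAS} showed that dimension one suffices. Theorem~\ref{thm:main} settles the corresponding question for the period: the least possible period depends only on the order of the class, and is roughly its square root.

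The upper bounds come from multiplication maps on a torsor, a device also used in \cite{CV}. The main work is the converse. We construct torsors with non-archimedean theta functions over $K((t))$ and then descend to $K$. The use of degeneration and of large fields has a precedent in the smoothing of Artin's polygons; see the introduction of \cite{AAS}.

Two points remain open. We give no Clifford formula for N\'eron--Severi classes outside $\Z\Theta$ in Theorem~\ref{thm:hyp}. And we do not know whether the containment in Theorem~\ref{thm:main}(2) can always be made an equality over a number field.

\subsection{Notation}

We write $\Kbar$ for a separable closure of $K$, $G_K$ for its Galois group, and $\Ybar$ for the base change of a variety $Y$ to $\Kbar$. Brauer groups and Picard groups are written additively. The period of a torsor $V$ under $A$ is its order in $\HH^1(K,A)$. It divides $n$ if and only if there is a $K$-morphism
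\begin{equation}\label{eq:pi}
\pi:V\to A\quad\text{with}\quad\pi(v+a)=\pi(v)+na.
\end{equation}
Translations act trivially on $\Pic^0$ and $\NS$, so we identify these Galois modules for $V$ and $A$.

\section{The relative Brauer group of a torsor}

\subsection{The basic exact sequence}

We recall the following from \cite[Section 2]{Cre}. For $Y$ smooth, projective and geometrically integral there is an exact sequence
\[
0\To\Pic(Y)\To\Pic(\Ybar)^{G_K}\stackrel{\fa_Y}\To\Br(Y/K)\To0.
\]
If $\sigma D-D=\operatorname{div}(f_\sigma)$, then $\fa_Y([D])$ is the class of the $2$-cocycle $f_\sigma\,\sigma(f_\tau)/f_{\sigma\tau}$. The map $\fa_Y$ is compatible with pullback. On the Severi--Brauer variety of an algebra $C$ it sends $\calO(1)$ to $\pm[C]$, with a sign depending only on conventions.

Let $\Br^0(Y/K)$ be the image of $\Pic^0(\Ybar)^{G_K}$ under $\fa_Y$. Let $P(Y)$ and $I(Y)$ be the images of $\Pic(\Ybar)^{G_K}$ and $\Pic(Y)$ in $\NS(\Ybar)$. Then
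\begin{equation}\label{eq:layers}
0\To\Br^0(Y/K)\To\Br(Y/K)\To P(Y)/I(Y)\To0
\end{equation}
is exact.

\subsection{Upper bounds}

\begin{Proposition}\label{prop:upper}
Let $V$ be a torsor of period dividing $n$ under an abelian variety $A$. Then $n$ kills $\Br^0(V/K)$, $e(n)$ kills $\Br(V/K)$, and $d(n)$ kills $P(V)/I(V)$.
\end{Proposition}

\begin{proof}
Choose $\pi$ as in~\eqref{eq:pi}. For $m\equiv1\pmod n$ define a $K$-morphism $\phi_m:V\to V$ by $\phi_m(v)=v+\frac{m-1}{n}\pi(v)$. Over an algebraic closure, a point of $\pi^{-1}(0)$ identifies $V$ with $A$ and $\phi_m$ with $[m]$. We may compute pullbacks there, since $\Pic(\Vbar)$ injects into the Picard group over the algebraic closure.

Let $\calL\in\Pic(\Vbar)^{G_K}$. By functoriality the classes $\calL_\pm=\phi_{1\pm n}^*\calL-\calL$ lie in $\ker\fa_V$. If $\calL$ is algebraically trivial, then $\calL_+=n\calL$. This proves the first claim.

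In general put $D=\calL-[-1]^*\calL$. This class is algebraically trivial, but need not be defined over $K$. The theorem of the cube gives $[m]^*\calL=m^2\calL-\binom m2D$ \cite[\S6]{Mum}. Hence
\begin{equation}\label{eq:cube}
\calL_\pm=(n^2\pm2n)\calL-\frac{n^2\pm n}{2}D.
\end{equation}
It follows that $E:=nD=4n\calL-\calL_++\calL_-$ belongs to $\Pic^0(\Vbar)^{G_K}$, so $n\fa_V(E)=0$. Since $2n^2\calL=\calL_++\calL_-+nE$, we obtain $2n^2\fa_V(\calL)=0$.

If $n$ is odd, then $(n^2+2n)\calL=\calL_++\frac{n+1}2E$. So $\fa_V(\calL)$ is killed by $n^2(n+2)$ as well as by $2n^2$, and therefore by $n^2$.

Finally,~\eqref{eq:cube} shows that $n^2+2n$ and $n^2-2n$ both kill $P(V)/I(V)$. Their greatest common divisor is $d(n)$.
\end{proof}

\section{Hyperelliptic curves}\label{sec:clifford}

In this section $K$ has characteristic different from $2$. Let $\iota$ be the hyperelliptic involution of $X$, let $W\subset X$ be its fixed scheme, and let $H$ be the pullback of $\calO_{\PP^1}(1)$. The scheme $W$ is \'etale of degree $2g+2$ and embeds in $\PP^1$.

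\subsection{The algebras $C_\xi$}

Binary forms of degree $2g$ restrict to a hyperplane in $\HH^0(W,H^{2g})$. Let $\kappa$ be a linear form with this kernel, and put
\[
U=\HH^0(W,H^g),\qquad q(u)=\kappa(u^2).
\]
Over $\Kbar$ the space $U$ is the orthogonal sum of lines $U_w$ indexed by the points of $W$. The form $q$ is nonzero on each line, since a nonzero binary form of degree $2g$ cannot have $2g+1$ zeros. So $q$ is nondegenerate. Binary forms of degree $g$ give an isotropic subspace $U_0\subset U$ of dimension $g+1$, so $q$ is split.

Let $Z$ be the connected component containing $U_0$ of the variety of maximal isotropic subspaces. We use the following facts about spinors \cite{Che}. One of the two simple factors of the even Clifford algebra of $q$ is $\End(S)$, where $\dim S=2^g$ and $Z$ embeds in $\PP(S)$. The embedding is equivariant for $\SO(q)/\{\pm1\}$. The restriction of $\calO(2)$ to $Z$ is dual to the determinant of the tautological subbundle.

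The group $J[2]$ consists of the subsets $\Sigma\subset W(\Kbar)$ of even size, taken modulo complements. The subset $\Sigma$ corresponds to the class $T_\Sigma=\sum_{w\in\Sigma}w-\frac{\#\Sigma}2H$. Let $T_\Sigma$ act by $-1$ on $U_w$ for $w\in\Sigma$, and by $1$ on the other lines. This defines Galois equivariant homomorphisms
\[
J[2]\To\SO(q)/\{\pm1\}\To\PGL(S).
\]
For $\xi\in\HH^1(K,J[2])$ we define $C_\xi$ to be the twist of $\End(S)$ by $\xi$.

Suppose that $\xi$ is the class of $\sigma\mapsto\sigma(\sqrt\ell)/\sqrt\ell$, where $\ell$ is a unit of square norm on $W$. The corresponding twist of $q$ is $q_\ell(u)=\kappa(\ell u^2)$, and $C_\xi$ is one of the two isomorphic factors of its even Clifford algebra.

If $\deg f=2g+2$, we may take $U=L$ and let $\kappa$ be the coefficient of $\theta^{2g+1}$. If $\deg f=2g+1$, then $U=L\times K$, and we may take $\ell$ equal to $1$ on the second factor. Then $q_\ell=Q_\ell\perp\langle-1\rangle$, with $Q_\ell$ as in~\eqref{eq:Q}, so $C_\xi$ is the even Clifford algebra of $Q_\ell$ \cite[Chapter V]{Lam}. In both cases $C_\xi$ is a tensor product of quaternion algebras, found by diagonalizing a quadratic form.

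\subsection{The spinor map}

\begin{Proposition}\label{prop:spinor}
There is a $K$-morphism $\psi:J\to\PP(S)$, equivariant for the translation action of $J[2]$, such that $\psi^*\calO(1)$ has N\'eron--Severi class $2\Theta$.
\end{Proposition}

\begin{proof}
We work over $\Kbar$. For a line bundle $R$ of degree zero on $X$ put $\calP_R=R\otimes\iota^*R^{-1}$. Since $\iota$ is the identity on $W$, this bundle has a canonical trivialization on $W$. The bundle $\calP_R\otimes H^g$ has degree $2g$. Its space of sections therefore has dimension $g+1$, and restriction to $W$ embeds this space in $U$. Call the image $\psi(R)$.

This subspace is isotropic. Indeed, $\iota^*\calP_R\simeq\calP_R^{-1}$ compatibly with the trivializations. So for a section $u$, the product $u\cdot\iota^*u$ is a section of $H^{2g}$ restricting to $u^2$ on $W$. Now
\[
\HH^0(X,H^{2g})=\HH^0(\PP^1,\calO(2g))\oplus y\,\HH^0(\PP^1,\calO(g-1)),
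\]
and $y$ vanishes on $W$. Hence $\kappa(u^2)=0$.

Apply the construction to a Poincar\'e bundle $\calR$ on $J\times X$. We obtain a bundle $\calP$ on $J\times X$ and an isotropic subbundle $\calE=\pr_{1*}(\calP\otimes H^g)$ of $U\otimes\calO_J$. Thus $\psi$ is a morphism. As $\psi(0)=U_0$ and $J$ is connected, its image lies in $Z\subset\PP(S)$. The subspace $\psi(R)$ depends only on the isomorphism class of $R$ and is compatible with the Galois action. So $\psi$ is defined over $K$.

The divisor $\sum_{w\in\Sigma}w$ is invariant under $\iota$, which trivializes $\calP_{T_\Sigma}$ on all of $X$. The involution acts by $-1$ on the tangent space at each point of $W$. So this trivialization differs from the canonical one by $-1$ at the points of $\Sigma$, and agrees with it at the other points of $W$. Consequently $\psi(R+T_\Sigma)=T_\Sigma\cdot\psi(R)$.

Finally, normalize $\calR$ to be trivial on $J\times\{w\}$ for some $w\in W$. Since $\iota^*$ acts as $-1$ on $J$, the seesaw principle gives $\calP\simeq([2]\times1)^*\calR$. By the normalization, the determinant of the cohomology of $\calR(mw)$ along $X$ is independent of $m$. For $m=g-1$ it has class $-\Theta$. Taking $m=2g$, we find that $\det\calE$ has class $-[2]^*\Theta=-4\Theta$. So $\psi^*\calO(2)$ has class $4\Theta$, and the claim follows because $\NS(\Jbar)$ is torsion free.
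\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Represent $\xi$ by a cocycle. Then $V=V_\xi$ is $\Jbar$ with the Galois action $x\mapsto\sigma x+\xi_\sigma$. By Proposition~\ref{prop:spinor}, $\psi$ descends to a morphism from $V$ to the Severi--Brauer variety of $C_\xi$. So $\calL=\psi^*\calO(1)$ is an invariant class of type $2\Theta$ on $V$, and $\fa_V(\calL)=\varepsilon[C_\xi]$ for a fixed sign $\varepsilon$. This proves (1).

Let $P\in J(K)$, choose $R\in J(\Kbar)$ with $2R=P$, and put $\xi'_\sigma=\xi_\sigma+\sigma R-R$. Translation by $R$ is a $K$-isomorphism $V_{\xi'}\to V_\xi$. It pulls $\calL$ back to $\calL+P$, where we identify $J$ with its dual by $\Theta$. Hence
\[
\varepsilon[C_\xi]=\varepsilon[C_{\xi+\delta(P)}]+\fa_V(P).
\]
Since $2\fa_V(P)=0$ by Proposition~\ref{prop:upper}, the map in (2) is $P\mapsto\fa_V(P)$. Exactness follows from~\eqref{eq:layers}.

Now suppose $\NS(\Jbar)^{G_K}=\Z\Theta$. Then $P(V)$ is $\Z\Theta$ or $2\Z\Theta$. An invariant divisor class of type $\Theta$ contains a unique effective divisor, which is therefore rational. So in the first case $P(V)=I(V)$. In either case $2\Theta$ generates $P(V)/I(V)$, and (3) follows from (1) and (2). Moreover $P(V)=I(V)$ if and only if $[C_\xi]\in\Br^0(V/K)$. By (2) this is the condition in (4).
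\end{proof}

\section{Totally degenerate abelian varieties}\label{sec:theta}

In this section $k$ is a complete discretely valued field of any characteristic, and $F/k$ is a finite Galois extension with group $G$ and valuation $v$. We identify $\Br(F/k)$ with $\HH^2(G,F^\times)$.

A lattice is a $G$-module that is free of finite rank over $\Z$. For a lattice $M$ put $M^*=\Hom(M,F^\times)$. For $1$-cocycles $u$ in $M^*$ and $\eta$ in $M$, their cup product $\langle u,\eta\rangle\in\Br(F/k)$ is the class of $(\sigma,\tau)\mapsto u_\sigma(\sigma\eta_\tau)$.

Let $I_G\subset\Z[G]$ be the augmentation ideal, and let $\gamma$ be the cocycle $\gamma_\sigma=\sigma-1$. The sequence $0\to I_G\to\Z[G]\to\Z\to0$ and its dual show that $\gamma$ generates $\HH^1(G,I_G)$ and that
\begin{equation}\label{eq:shift}
\HH^1(G,I_G^*)\To\Br(F/k),\qquad u\longmapsto\langle u,\gamma\rangle,
\end{equation}
is an isomorphism.

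\subsection{Uniformization}

A \emph{period pairing} on $M$ is a symmetric, bilinear, $G$-equivariant map $s:M\times M\to F^\times$ such that $v\circ s$ is positive definite. For $\eta,\eta'\in\HH^1(G,M)$ put
\[
(\eta,\eta')=\langle s(\eta,\cdot),\eta'\rangle.
\]
Graded commutativity of the cup product gives $(\eta,\eta')=-(\eta',\eta)$.

Fix $s$ and a sublattice $\Lambda\subset M$ of finite index. Let $\TT$ be the rigid analytic split torus over $F$ with characters $\chi^m$, $m\in M$. The map $x\mapsto s(x,\cdot)$ embeds $\Lambda$ in $\TT(F)=M^*$. So $\Lambda$ acts on the field $\calM$ of meromorphic functions on $\TT$, with $x\cdot\chi^m=s(x,m)\chi^m$. We use the following standard results; see \cite{Ger} and \cite[Chapter 6]{FvdP}.

\begin{itemize}
\item[(U1)] The quotient $\TT/\Lambda$ is an abelian variety over $F$. Its group of $F$-points is $M^*/\Lambda$ and its function field is $\calM^\Lambda$.
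\item[(U2)] The invertible holomorphic functions on $\TT$ are the functions $c\chi^m$ with $c\in F^\times$. Every divisor on $\TT/\Lambda$ pulls back to the divisor of some $h\in\calM^\times$. If the divisor is algebraically trivial, then $(x\cdot h)/h$ is constant for every $x\in\Lambda$.
\end{itemize}

The semilinear action of $G$ descends $\TT/\Lambda$ to an abelian variety $A$ over $k$, with $A(F)=M^*/\Lambda$ as $G$-modules. A cocycle $z$ in $M^*$ gives a twisted action
\[
\sigma*(c\chi^m)=\sigma(c)\,z_\sigma(\sigma m)\,\chi^{\sigma m}
\]
on $\calM$. It satisfies $\sigma*(x\cdot h)=(\sigma x)\cdot(\sigma*h)$, so it preserves $\calM^\Lambda$. The result is a torsor $V$ under $A$ with $V(F)\ne\emptyset$ and $F(V)=\calM^\Lambda$. Its class in $\HH^1(G,A(F))$ is the image of $z$, up to sign. In particular
\begin{equation}\label{eq:period}
nV=0\quad\text{if $z^n$ is cohomologous to $s(\eta,\cdot)$ for a cocycle $\eta$ in $\Lambda$.}
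\end{equation}

\subsection{Theta functions and Brauer classes}

\begin{Proposition}\label{prop:theta}
Let $V$ be as above.
\begin{enumerate}
\item Every element of $\Br(V/k)$ has the form $\langle z,j\rangle$ with $j\in\HH^1(G,M)$. For an element of $\Br^0(V/k)$ one can choose $j$ with $(j,\eta)=0$ for all $\eta\in\HH^1(G,\Lambda)$.
\item Suppose $\Lambda$ is isomorphic to $I_G^r$, and let $\eta_1,\dots,\eta_r$ be the copies of $\gamma$ in its summands. If $j\in\HH^1(G,M)$ satisfies
\begin{equation}\label{eq:condition}
(j,\eta_i)-(\eta_i,\eta_i)=\langle z,\eta_i\rangle\qquad(1\le i\le r),
\end{equation}
then $\langle z,j\rangle\in\Br(V/k)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $h\in\calM^\times$ and any function $j:G\to M$, put $f_\sigma=\chi^{j_\sigma}(\sigma*h)/h$. Then
\begin{equation}\label{eq:coboundary}
\frac{f_\sigma\,(\sigma*f_\tau)}{f_{\sigma\tau}}=z_\sigma(\sigma j_\tau)\,\chi^{j_\sigma+\sigma j_\tau-j_{\sigma\tau}}.
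\end{equation}

(1) Since $V(F)\neq\emptyset$, every Galois invariant divisor class on $V$ contains a divisor $D$ defined over $F$. Choose $h$ for $D$ as in (U2). By (U2), a function in $F(V)$ with divisor $\sigma D-D$ is a constant multiple of some $f_\sigma$ as above. The left side of~\eqref{eq:coboundary} is then constant. So $j$ is a cocycle and $\fa_V([D])=\langle z,j\rangle$.

If $D$ is algebraically trivial, then $x\cdot h=a(x)h$ for some $a\in\Lambda^*$. Invariance of $f_\sigma$ under $\Lambda$ says that $s(j_\sigma,\cdot)=a/\sigma a$ on $\Lambda$. This is a coboundary, so $(j,\eta)=0$ for all $\eta\in\HH^1(G,\Lambda)$.

(2) As $\Lambda$ is free and $s$ is symmetric, there is a function $a:\Lambda\to F^\times$ with
\begin{equation}\label{eq:refine}
a(x+x')=a(x)\,a(x')\,s(x,x')^{-1}.
\end{equation}
The function $(\sigma a)(x)=\sigma(a(\sigma^{-1}x))$ satisfies the same equation. So $c_\sigma=\sigma a/a$ is a cocycle in $\Lambda^*$.

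For a cocycle $\eta$ in $\Lambda$, apply~\eqref{eq:refine} to $\eta_{\sigma\tau}=\eta_\sigma+\sigma\eta_\tau$. This gives
\[
c_\sigma(\sigma\eta_\tau)=\frac{a(\eta_\sigma)\,\sigma(a(\eta_\tau))}{a(\eta_{\sigma\tau})}\;s(\eta_\sigma,\sigma\eta_\tau)^{-1}.
\]
Hence $\langle c,\eta\rangle=-(\eta,\eta)$. (This is an analogue of the self cup product formula of Poonen and Rains \cite{PR}.) By~\eqref{eq:condition}, the cocycle
\[
\sigma\longmapsto s(j_\sigma,\cdot)\,c_\sigma\,z_\sigma^{-1}\in\Lambda^*
\]
pairs to zero with every $\eta_i$. By~\eqref{eq:shift} it equals $\sigma b/b$ for some $b\in\Lambda^*$. After replacing $a$ by $a/b$, we may assume that this cocycle is identically $1$.

Now consider the theta series
\[
h=\sum_{x\in\Lambda}a(x)^{-1}\chi^x.
\]
It converges on $\TT$, since $v(a(x)^{-1})$ differs from $\frac12v(s(x,x))$ by a linear function of $x$. It is nonzero, and~\eqref{eq:refine} gives
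\[
x\cdot h=a(x)\chi^{-x}h,\qquad x\cdot(\sigma*h)=(\sigma a)(x)\,z_\sigma(x)^{-1}\chi^{-x}(\sigma*h).
\]
Therefore $x\cdot f_\sigma=s(j_\sigma,x)c_\sigma(x)z_\sigma(x)^{-1}f_\sigma=f_\sigma$, so that $f_\sigma\in F(V)^\times$. By~\eqref{eq:coboundary}, the class $\langle z,j\rangle$ vanishes in $\HH^2(G,F(V)^\times)\subset\Br(k(V))$.
\end{proof}

\subsection{Prescribing the period pairing}

Let $\gamma_1,\dots,\gamma_r$ be the copies of $\gamma$ in the summands of $I_G^r$. The next lemma shows that skew-symmetry is the only constraint on the classes $(\gamma_i,\gamma_j)$. Its diagonal entries may be nonzero classes of order $2$. This is the source of the factor $2$ in $e(n)$.

\begin{Lemma}\label{lem:gram}
Let $(\beta_{ij})$ be an $r\times r$ matrix with entries in $\Br(F/k)$ such that $\beta_{ji}=-\beta_{ij}$ for all $i,j$. Then there is a period pairing on $I_G^r$ with $(\gamma_i,\gamma_j)=\beta_{ij}$.
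\end{Lemma}

\begin{proof}
Let $\beta\in\Br(F/k)$. By~\eqref{eq:shift} there is a cocycle $u$ in $I_G^*$ with $\langle u,\gamma\rangle=\beta$. The elements $\gamma_\sigma$ with $\sigma\ne1$ form a basis of $I_G$. So $p(\gamma_\sigma,\cdot)=u_\sigma$ defines a bilinear map $p:I_G\times I_G\to F^\times$. It is equivariant because $u$ is a cocycle, and $\langle p(\gamma,\cdot),\gamma\rangle=\beta$.

We claim that if $2\beta=0$, there is a symmetric $p$ with these last two properties. Let $\epsilon$ be the augmentation of $\Z[G]$ and put $N=\epsilon^{-1}(2\Z)$. The extension
\[
0\To I_G\To N\xrightarrow{\ \epsilon/2\ }\Z\To0
\]
has class $2\gamma$. The obstruction to extending the class of $u$ to $N$ is therefore $\pm2\beta=0$. So we may assume that $u$ is the restriction of a cocycle $\tilde u$ in $N^*$.

Write $a\odot b$ for the product in $\Sym^2\Z[G]$, and define an equivariant map
\[
\partial:\Sym^2\Z[G]\to N,\qquad\partial(a\odot b)=\epsilon(a)b+\epsilon(b)a.
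\]
The lattice $\Sym^2\Z[G]$ has a basis permuted by $G$. By Shapiro's lemma and Hilbert's Theorem 90, we have $\tilde u_\sigma\circ\partial=\sigma w/w$ for some $w\in(\Sym^2\Z[G])^*$. For $a,b\in I_G$ put $p(a,b)=w(a\odot b)^{-1}$. This is symmetric, and it is equivariant because $\partial(a\odot b)=0$. Define $w_1\in I_G^*$ by $w_1(b)=w(1\odot b)$. Since $\partial(\sigma\odot b)=b$, we have
\[
(\sigma w_1)(b)=(\sigma w)(\sigma\odot b)=w(\sigma\odot b)\,u_\sigma(b).
\]
Thus $p(\gamma_\sigma,\cdot)=u_\sigma\,w_1/\sigma w_1$ is cohomologous to $u$, which proves the claim.

Use these maps for the blocks with $i\le j$, taking symmetric ones on the diagonal, and use their transposes for $i>j$. We obtain a symmetric equivariant $s$ with $(\gamma_i,\gamma_j)=\beta_{ij}$.

It remains to arrange positivity. Let $\varpi$ be a uniformizer of $k$, and let $b_0$ be the standard inner product on $\Z[G]^r$. Multiply $s$ by $\varpi^{mb_0}$. For large $m$ the valuation becomes positive definite. The classes $(\gamma_i,\gamma_j)$ do not change, because $\varpi^{mb_0}$ is defined and equivariant on $\Z[G]^r$, where each $\gamma_i$ is a coboundary.
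\end{proof}

\subsection{Construction of the torsors}

\begin{Proposition}\label{prop:construct}
Let $\alpha,\beta\in\Br(F/k)$ with $e(n)\alpha=0$. There is a torsor $V$ over $k$ of period dividing $n$, with $V(F)\neq\emptyset$, such that
\[
\alpha\in\Br(V/k)\subset\Z\alpha+\Z\beta.
\]
Moreover, every element of $\Br^0(V/k)$ has the form $(j_1-nj_2)\alpha+j_3\beta$ for integers $j_1,j_2,j_3$ with $((1-n)j_1+nj_2)\beta=0$.
\end{Proposition}

\begin{proof}
Take $M=I_G^3$ and $\Lambda=|G|I_G\oplus I_G\oplus I_G$. Since $2n^2\alpha=0$, Lemma~\ref{lem:gram} gives a period pairing with
\[
\big((\gamma_i,\gamma_j)\big)_{i,j}=
\begin{pmatrix}
0&-n\alpha&(1-n)\beta\\
n\alpha&-n^2\alpha&n\beta\\
(n-1)\beta&-n\beta&0
\end{pmatrix}.
\]
By~\eqref{eq:shift} there is a cocycle $z$ in $M^*$ with
\[
\langle z,\gamma_1\rangle=\alpha,\qquad\langle z,\gamma_2\rangle=-n\alpha,\qquad\langle z,\gamma_3\rangle=\beta.
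\]
Let $V$ be the resulting torsor. The second row of the matrix is $n$ times $(\alpha,-n\alpha,\beta)$. So $z^n$ is cohomologous to $s(\gamma_2,\cdot)$, by~\eqref{eq:shift} again. Since $\gamma_2$ takes values in $\Lambda$,~\eqref{eq:period} gives $nV=0$.

We check~\eqref{eq:condition} for $j=\gamma_1+\gamma_2$, with $\eta_1=|G|\gamma_1$, $\eta_2=\gamma_2$ and $\eta_3=\gamma_3$. For $\eta_1$ all terms vanish, because $|G|$ kills $\Br(F/k)$. For $\eta_2$ the left side is $(\gamma_1,\gamma_2)=-n\alpha$, as required. For $\eta_3$ it is $(1-n)\beta+n\beta=\beta$, as required. So $\Br(V/k)$ contains
\[
\langle z,j\rangle=(1-n)\alpha.
\]
Every prime dividing $e(n)$ divides $n$, so this class generates $\Z\alpha$.

The remaining statements follow from Proposition~\ref{prop:theta}(1). Indeed, for $j=\sum j_i\gamma_i$ we have $\langle z,j\rangle=(j_1-nj_2)\alpha+j_3\beta$ and $(j,\gamma_3)=((1-n)j_1+nj_2)\beta$.
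\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
The upper bound is in Proposition~\ref{prop:upper}. Let $k=\Q((t))$. The group $\Br(\Q)\subset\Br(k)$ contains classes $\alpha,\beta$ forming a basis of a subgroup $(\Z/e(n)\Z)^2$. Choose $F$ splitting both and take $V$ from Proposition~\ref{prop:construct}. Its period is exactly $n$, since a torsor of smaller period dividing $n$ cannot split $\alpha$, by Proposition~\ref{prop:upper}.

Suppose $m\alpha\in\Br^0(V/k)$. Then there are integers $j_1,j_2$ with
\[
m\equiv j_1-nj_2,\qquad(1-n)j_1+nj_2\equiv0\pmod{e(n)}.
\]
The second congruence shows that $n\mid j_1$, and together they give $m\equiv(2-n)j_1\pmod{e(n)}$. So $m$ is divisible by $\gcd(n(n-2),e(n))=d(n)$. By~\eqref{eq:layers}, the image of $\alpha$ in $P(V)/I(V)$ has order $d(n)$.
\end{proof}

\section{Arbitrary ground fields}

A field $K'$ is \emph{large} if it is existentially closed in $K'((t))$ \cite[Proposition 1.1]{Pop}. In particular, a system of polynomial equations over $K'$ that has a solution in $K'((t))$ then has one in $K'$. Every field whose absolute Galois group is a pro-$p$ group is large. This is due to Colliot-Th\'el\`ene for perfect fields and to Jarden \cite{Jar} in general.

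\begin{Lemma}\label{lem:descent}
Let $\alpha\in\Br(K)$. If $\alpha$ is split by a torsor of period dividing $n$ over $K((t))$, then it is split by a torsor of period dividing $n$ over $K$.
\end{Lemma}

\begin{proof}
Let $V$ be the given torsor. As $V$ is smooth, $\alpha$ vanishes in $\Br(V)$. Spread out the abelian variety, the torsor, the morphism~\eqref{eq:pi} and this vanishing over a finitely generated $K$-subalgebra $R\subset K((t))$. Every $K$-homomorphism from $R$ to a field then gives a torsor over that field which has period dividing $n$ and splits $\alpha$.

Let $p$ be a prime, and let $K_p\subset\Kbar$ be the fixed field of a Sylow pro-$p$ subgroup of $G_K$. Since $R\subset K_p((t))$ and $K_p$ is large, there is a $K$-homomorphism $R\to K_p$. Its image lies in a finite separable extension $L_p/K$ of degree prime to $p$. We obtain a torsor $V_p$ over $L_p$ of period dividing $n$ that splits $\alpha$.

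Let $W_p$ be the Weil restriction of $V_p$ to $K$. It is a torsor under an abelian variety, because $L_p/K$ is separable. The Weil restriction of~\eqref{eq:pi} shows that its period divides $n$. There is a morphism $(W_p)_{L_p}\to V_p$, so $\alpha$ vanishes on $(W_p)_{L_p}$. By corestriction, $W_p$ splits $[L_p:K]\alpha$.

Let $p$ range over the primes dividing the order of $\alpha$. The classes $[L_p:K]\alpha$ generate $\Z\alpha$. So the product of the $W_p$ splits $\alpha$, and its period divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement (1) is in Proposition~\ref{prop:upper}. For the others, let $\alpha_1,\dots,\alpha_r$ generate $B$.

To prove (3), put $k=K$ and choose a finite Galois extension $F$ splitting $B$. Let $V_i$ be the torsor of Proposition~\ref{prop:construct} for $\alpha=\alpha_i$ and $\beta=0$. The product $V$ of the $V_i$ has period dividing $n$ and splits $B$. It is also the torsor attached to the direct sum of the data $(M,\Lambda,s,z)$ defining the $V_i$. So Proposition~\ref{prop:theta}(1) gives $\Br(V/K)\subset B$.

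For (2), statement (3) over $K((t))$ and Lemma~\ref{lem:descent} give a torsor of period dividing $n$ over $K$ splitting each $\alpha_i$. Their product splits $B$.
\end{proof}

Corollary~\ref{cor:two} is the case $n=2$.

\section{Examples}

\subsection{Jacobians with full rational $2$-torsion}

Let $f=\prod_{i=1}^{2g+1}(x-r_i)$ with $r_i\in K$, and let $\xi$ correspond to $\ell=(\ell_1,\dots,\ell_{2g+1})$, where $\prod\ell_i$ is a square. By Lagrange interpolation, $Q_\ell$ is the diagonal form with entries $\ell_i/f'(r_i)$. It has the same dimension and determinant as $Q_1$, whose even Clifford algebra is split. So $[C_\xi]$ is the difference of the Hasse invariants of the two forms \cite[Chapter V]{Lam}. In terms of quaternion classes,
\[
[C_\xi]=\sum_{i<j}[\ell_i,\ell_j]_2+\sum_i[\ell_i,f'(r_i)]_2.
\]

For instance, take $X$ over $\mathbb C$ with $\End(J)=\Z$. Let $K=\mathbb C(\ell_1,\dots,\ell_{2g})$ be a rational function field, and put $\ell_{2g+1}=\ell_1\cdots\ell_{2g}$. The group $J(K)=J(\mathbb C)$ is divisible, so $\Br^0(V/K)=0$ and specialization at rational points produces nothing. Theorem~\ref{thm:hyp} shows that $\Br(V/K)$ is generated by $\sum_{i<j\le2g}[\ell_i,\ell_j]_2$. This class is nonzero, as its residue along $\ell_1=0$ is $\ell_2\cdots\ell_{2g}$. Thus $\Br(V/K)\simeq P(V)/I(V)\simeq\Z/2\Z$.

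\subsection{A torsor of period $2$ splitting a class of order $8$}

Let $F/\Q_p$ be unramified of degree $8$, and let $\alpha$ generate $\Br(F/\Q_p)$. Proposition~\ref{prop:construct}, with $n=2$ and $\beta=0$, gives a torsor $V$ of dimension $21$ with
\[
\Br(V/\Q_p)=\tfrac18\Z/\Z.
\]
Its period is $2$. Its index is $8$, because it splits $\alpha$ and has a point over $F$. More generally, Theorem~\ref{thm:main} shows that over a non-archimedean local field, the relative Brauer groups of torsors of period dividing $n$ are exactly the cyclic subgroups of $\Q/\Z$ of order dividing $e(n)$.

Similarly, the class in $\Br(\Q)$ with invariants $\frac18$ and $-\frac18$ at two given primes, and $0$ elsewhere, is split by a torsor of period $2$ over $\Q$. The relative Brauer group of that torsor is not generated by quaternion algebras.

\end{document}
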